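# Screening and topological confinement of vortices in two-flavor dense QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which vortices are confined in the 2SC+⟨dd⟩ phase of two-flavor quark matter, for any 2SC condensate and any non-singular color structure of ⟨dd⟩. We prove an exact criterion, in terms of the Aharonov-Bohm (AB) phase, for whether the energy of a vortex grows linearly or logarithmically with the size of the system. For the color-degenerate ⟨dd⟩ studied by Fujimoto and Nitta, Alice strings turn out to be screened rather than confined, and the real kink attached to them has a negative mode. Topological confinement does occur when the singular values of ⟨dd⟩ are split. The conjectured rule that exactly the color-singlet vortices are free holds when these values are distinct and the 2SC condensate has at least two components. Every superfluid ground state also admits a wall-free color-singlet vortex of circulation 1/3. We prove that the minimal energy at circulation $n/3$ in a disc of radius $R$ is $2\pi\rho|n|\ln R+O(1)$, with an explicit stiffness $\rho$. Hence the baryonic and mesonic vortex molecules are never ground states in a large system.

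## 1 Introduction

Vortices bound by domain walls are a classical analogue of confined quarks. They appear in coherently coupled Bose-Einstein condensates [1] and in gauge theories with two stages of symmetry breaking [2]. Preskill and Vilenkin gave the general homotopy condition for a string of the first stage to survive the second without a wall [3]. Chatterjee and Nitta studied walls that form when a field with a nontrivial AB phase condenses, and named them AB defects [4, 5].

Dense quark matter is a natural place to look for this mechanism. In the color-flavor locked (CFL) phase, a $U(1)_B$ vortex splits into three vortices of circulation 1/3 [6–8]. For two flavors, continuity with the neutron superfluid suggests a phase in which the 2SC condensate coexists with a color-sextet ⟨dd⟩ condensate [9]. For $\langle dd\rangle\propto\mathbf 1_3$, its minimal vortices are non-Abelian Alice strings of circulation 1/3 [10].

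Fujimoto and Nitta [11] argued that a complex 2SC condensate attaches an AB defect to every such string. The surviving states would be "mesons" of circulation 2/3 and "baryons" of circulation 1. They conjectured that color neutrality of the AB phase is the criterion for confinement, and left non-degenerate ⟨dd⟩ open. Their picture was adopted in Refs. [12, 13].

In this paper, we solve the problem for general condensates in the Ginzburg-Landau (GL) description. The results extend Ref. [11] and also correct it.

- We derive the exact confinement criterion and prove the corresponding linear or logarithmic energy law. Color neutrality is the criterion in a phase with split ⟨dd⟩. In the phase of Ref. [11], no vortex charge is confined.
- We construct a color-singlet vortex of circulation 1/3, the *screened Alice string*. It exists because diquark condensates cannot break fermion parity.
- We find the minimal energy at every circulation up to a bounded term. Baryons and mesons lower their energy by decaying into three and two screened strings.

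The lifting argument is that of Ref. [3], and the lower bound at fixed circulation uses the method of Sandier and Jerrard [14, 15]. Center strings and Alice strings of the same minimal winding also coexist in certain axion models [16].

The paper is arranged as follows. Sec. 2 gives the symmetry breaking patterns and Sec. 3 the vortices. Sec. 4 contains the results on confinement and decay. Sec. 5 checks the opposite ordering of the condensations, and Sec. 6 is a summary. The energy estimates are proved in Appendices A–C, and singular ⟨dd⟩ is treated in Appendix D.

## 2 Two-flavor dense quark matter

### 2.1 Condensates and energy

We write $\Phi$ for the symmetric $3\times3$ matrix ⟨dd⟩, $\eta$ for the 2SC condensate, and $\psi=(\Phi,\eta)$. As in Ref. [11], we freeze the spatial tensor structure of $\Phi$, neglect electromagnetism, and take the symmetry to be $SU(3)_C\times U(1)_B$. It acts on quarks through $V=e^{i\theta}U\in U(3)$, and on the condensates by

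$$V\cdot\psi=\big(V\Phi V^T,\ (\det V)\,V^*\eta\big).\tag{2.1}$$

The element $V=-1$ is fermion parity. It acts trivially on every $\psi$.

With $|\psi|^2={\rm tr}\,\Phi^\dagger\Phi+\eta^\dagger\eta$, the energy per unit length is

$$E=\int d^2x\Big[\frac1{g_s^2}|F_{12}|^2+\sum_i|D_i\psi|^2+\Omega(\psi)\Big],\qquad D_i\psi=\partial_i\psi-A_i\cdot\psi,\quad A_i\in\mathfrak{su}(3).\tag{2.2}$$

The potential $\Omega$ is any smooth invariant function that vanishes on one orbit $M=U(3)\cdot\psi_0$ and satisfies

$$\Omega\ge m^2\min(d,\delta)^2,\qquad d={\rm dist}(\psi,M),\tag{2.3}$$

for some $m,\delta>0$. Thus all modes transverse to $M$ are massive. Every $\psi_0$ is the ground state of some such potential, for example a smoothly truncated $d^2$.

### 2.2 Symmetry breaking by the ⟨dd⟩ condensate

The ground state of $\Phi$ alone can be written as $\Phi_*={\rm diag}(\sigma_1,\sigma_2,\sigma_3)$. We take all $\sigma_a>0$ until Appendix D. An element preserving $\Phi_*$ commutes with $\Phi_*\Phi_*^\dagger$, hence with $\Phi_*$, and is therefore real orthogonal. The unbroken group is (cf. Ref. [17])

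$$H=H_c\times\{\pm1\},\qquad H_c=\begin{cases}SO(3)&\sigma_1=\sigma_2=\sigma_3,\\ \{{\rm diag}(O,\det O):O\in O(2)\}&\sigma_1=\sigma_2\ne\sigma_3,\\ \{1,w_r,w_g,w_b\}&\sigma_a\text{ distinct}.\end{cases}\tag{2.4}$$

Here $w_r={\rm diag}(1,-1,-1)$, $w_g={\rm diag}(-1,1,-1)$ and $w_b={\rm diag}(-1,-1,1)$.

We call a point a *core* if $\det\Phi=0$ there, or if a gap between consecutive singular values that is open in $\Phi_*$ closes there. Away from cores, write $\Phi=V{\rm diag}(s_a)V^T$ with the $s_a$ ordered like the $\sigma_a$. This fixes $V$ up to $H$, so $\pi(\Phi)=V\Phi_*V^T$ is a continuous equivariant map to $U(3)/H$.

### 2.3 Symmetry breaking by the 2SC condensate

Let $\psi_0=(\Phi_0,\eta_0)$ be the coupled ground state. We allow $\eta_0$ to react back on $\Phi$, and require only $\pi(\Phi_0)=\Phi_*$. The unbroken group $K$ then lies in $H$ and contains $-1$, so

$$K=K_c\times\{\pm1\},\qquad K_c\subset H_c.\tag{2.5}$$

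By Eq. (2.1), $\eta$ is an ordinary vector under $H_c$.

The "confined phase" of Ref. [11] has $\Phi_*\propto\mathbf 1_3$ and linearly independent ${\rm Re}\,\eta_0$ and ${\rm Im}\,\eta_0$. There $K_c$ is trivial, and

$$M=U(3)/\mathbb Z_2 .\tag{2.6}$$

In $SU(3)_C\times U(1)_B$ the unbroken group is thus $\mathbb Z_6$, whereas Ref. [11] obtains $\mathbb Z_3$ and $M=U(3)$. The element considered to be broken there acts on $\eta$ as $w_b$. Its product with the color rotation $w_b\in SO(3)$ is unbroken.

## 3 Topological vortices

### 3.1 Vortex charges

Along a closed curve avoiding cores, write $\pi(\Phi)=V(\varphi)\Phi_*V(\varphi)^T$ with $V$ continuous. The generalized AB phase of the light quarks is $\Gamma=V(0)^{-1}V(2\pi)\in H$, defined up to the identity component of $H$. Let $n$ be the winding number of $\det\Phi$. The $U(1)_B$ circulation is $n/3$, and $\det\Gamma=(-1)^n$. We define

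$$W=(-1)^n\Gamma\in H_c,\tag{3.1}$$

so that the AB transformation of the 2SC condensate is $\eta\to W\eta$.

The universal cover of $U(3)$ is $SU(3)\times\mathbb R$. The preimage of $H$ in it consists of the pairs $(e^{2\pi in/3}W,\,n\pi/3)$ and is isomorphic to $\mathbb Z\times H_c$. The same holds for $K$. Therefore

$$\pi_1(U(3)/H)=\mathbb Z\times\pi_0(H_c),\qquad \pi_1(M)=\mathbb Z\times\pi_0(K_c).\tag{3.2}$$

The map from the second group to the first is the identity on $\mathbb Z$ and is induced by inclusion on the other factor. We call $\gamma=(n,[W])$ the *charge*, where $[W]$ is the connected component of $W$ in $H_c$. It is gauge invariant because $SU(3)$ is simply connected.

### 3.2 Alice strings and color flux tubes

The blue Alice string has $V={\rm diag}(1,1,e^{i\varphi/2})$ and charge $b=(1,[w_b])$. The strings $r$ and $g$ are defined likewise, and a bar denotes an antistring.

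The pure flux tube $V={\rm diag}(e^{i\varphi/2},e^{-i\varphi/2},1)$ has charge $z_b=(0,[w_b])$, and similarly for $z_r$ and $z_g$. These tubes are topologically trivial for degenerate $\sigma_a$. For distinct $\sigma_a$, all three are nontrivial.

### 3.3 Screened Alice strings

Let $\mathcal R(\alpha)$ be the $2\times2$ rotation by $\alpha$, and consider

$$V_s(\varphi)={\rm diag}\big(\mathcal R(\varphi/2),\,e^{i\varphi/2}\big),\qquad V_s(2\pi)=-1 .\tag{3.3}$$

Since $-1$ acts trivially, $V_s(\varphi)\cdot\psi_0$ is a closed loop in $M$ for **every** ground state. Its charge is $s=(1,[1])$. It therefore describes a vortex of circulation 1/3 with no wall.

For $\Phi_0=\Delta\mathbf 1_3$ and $\eta_\pm=\eta_1\pm i\eta_2$, the asymptotic fields are

$$\Phi=\Delta\,{\rm diag}(1,1,e^{i\varphi}),\qquad(\eta_+,\eta_-,\eta_3)=(e^{i\varphi}\eta_{0+},\ \eta_{0-},\ \eta_{03}).\tag{3.4}$$

The field $\Phi$ is exactly that of the blue Alice string, and $\eta$ is single-valued. The sign $-1$ that Ref. [11] compensates by a kink is compensated here by half a unit of $SO(2)$ color flux.

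### 3.4 Superflow and generalized Aharonov-Bohm phases

Define the stiffness

$$\rho=\min_{Y\in\mathfrak{su}(3)}\big|(i/6+Y)\cdot\psi_0\big|^2 .\tag{3.5}$$

It is positive because $\det\Phi_0\neq0$. Let $X$ be the minimizer of smallest norm. It is unique, and hence $K$-invariant.

For $W\in K_c$, choose a smooth path $U(\Theta)$ in $SU(3)$, $0\le\Theta\le2\pi$, from $1$ to $e^{2\pi in/3}W$ and constant near its ends. Set

$$\psi=\big(e^{in\Theta/6}U\big)\cdot\psi_0,\qquad A_i=\big(U'U^{-1}-nUXU^{-1}\big)\,\partial_i\Theta .\tag{3.6}$$

Both expressions are $2\pi$-periodic in $\Theta$, so $\Theta(x)$ may be any angle-valued function. Since $A$ is a function of $\Theta$ times $d\Theta$, it is flat. Direct differentiation gives

$$F_{12}=0,\qquad\Omega=0,\qquad\sum_i|D_i\psi|^2=\rho\,n^2|\nabla\Theta|^2 .\tag{3.7}$$

For $\Theta=\varphi$ this is the far field of a vortex of charge $(n,[W])$.

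The screened string has $\Gamma=-1$, and the color part of its winding is $U(2\pi)=e^{2\pi i/3}$. Both are color singlets, and the latter equals the CFL value [18]. Their squares and cubes are the phases found in Ref. [11] for the meson and the baryon.

The Wilson loop of Eq. (3.6) is $U(2\pi)e^{-2\pi nX}$. The second factor vanishes from it when $\Phi_0\propto\mathbf 1_3$ and $\eta_0=0$, where $X=0$. In general it varies continuously with the couplings, like the holonomy in Ref. [19]. It is independent of $W$, so color neutrality below always refers to $\Gamma$.

## 4 Vortex confinement

### 4.1 Criterion for Aharonov-Bohm defects

Fix a unit of length. Let $\mathcal E_\gamma(R)$ be the infimum of the energy in the annulus $1\le r\le R$ over core-free fields of charge $\gamma=(n,[W])$. No symmetry of the fields is assumed. Our first main result, proved in Appendix B, is the following.

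> **(I)** If the component $[W]$ contains an element of $K_c$, the vortex is *free*:
> $$\mathcal E_\gamma(R)=2\pi\rho\,n^2\ln R+O(1).\tag{4.1}$$
> Otherwise it is *confined*:
> $$\lim_{R\to\infty}\mathcal E_\gamma(R)/R=\tau_\gamma>0,\tag{4.2}$$
> where $\tau_\gamma$ is the wall tension defined in Eq. (B.1).

The confined charges are thus measured by the group $\mathcal C=\pi_0(H_c)/{\rm im}\,\pi_0(K_c)$. The circulation plays no role in it.

Table 1 lists $\mathcal C$ when the back-reaction on $\Phi$ breaks no symmetry beyond that broken by $\eta_0$. To obtain it, note that $SO(3)$ is connected. For $H_c\simeq O(2)$, the second component consists of ${\rm diag}(O,-1)$ with $O$ a reflection. It contains an element fixing $\eta_0$ exactly when $\eta_{03}=0$ and $\eta_\perp=(\eta_{01},\eta_{02})$ is real up to a phase. For distinct $\sigma_a$, $w_a$ fixes $\eta_0$ exactly when $\eta_0$ lies along the axis $a$.

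| Singular values | 2SC condensate $\eta_0\neq0$ | $\mathcal C$ | $\mathcal C$ with $U(1)_u$ |
|---|---|---|---|
| all equal | any | 0 | 0 |
| $\sigma_1=\sigma_2\ne\sigma_3$ | $\eta_\perp$ real, $\eta_{03}=0$ | 0 | 0 |
| | $\eta_\perp$ real or zero, $\eta_{03}\ne0$ | $\mathbb Z_2$ | 0 |
| | $\eta_\perp$ not real | $\mathbb Z_2$ | $\mathbb Z_2$ |
| distinct | one nonzero component | $\mathbb Z_2$ | 0 |
| | two nonzero components | $\mathbb Z_2\times\mathbb Z_2$ | $\mathbb Z_2$ |
| | three nonzero components | $\mathbb Z_2\times\mathbb Z_2$ | $\mathbb Z_2\times\mathbb Z_2$ |

*Table 1. Confined charges. "Real" means real up to an overall phase. The last column is explained in Sec. 6.*

### 4.2 Degenerate condensate: screening

For $\Phi_*\propto\mathbf 1_3$ every charge is free, whatever $\eta_0$ and its back-reaction may be. Indeed, the family ${\rm diag}(\mathcal R(t\varphi/2),e^{i\varphi/2})$, $0\le t\le1$, takes the Alice string to the screened string without changing its winding of $\Phi_*$. This differs from the model of Ref. [5], where $H/K$ is disconnected.

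The real kink is also locally unstable. Hold $\Phi=\Delta\mathbf 1_3$ fixed, as in Ref. [11], so that $\eta$ is a triplet of an $SO(3)$ gauge theory. Let $\eta(x)$ be a static planar solution in the gauge $A=0$, with $\eta_\perp(0)=0$ and $\eta_\perp\not\equiv0$. Any real kink reversing $\eta_\perp$ has such a zero. We use the familiar argument from a zero mode with a node.

Let $J$ generate rotations in the 12-plane. Then $J\eta$ solves the linearized equation, vanishes at $x=0$, and is not identically zero. Hence $v=J\eta'(0)\neq0$.

Replace $\eta$ by $e^{\alpha J}\eta$ for $x>0$. The new field is continuous, has the same energy, and solves the field equation on each half-line. Now add $t\zeta(x)$, where $\zeta$ has compact support and $\zeta(0)=v$. Only the corner at $x=0$ contributes at first order in $t$:

$$\Delta E=-2t\,{\rm Re}\big\langle(e^{\alpha J}-1)\eta'(0),\,v\big\rangle+O(t^2).$$

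With $t=\epsilon\alpha$ this becomes

$$\Delta E=-2\epsilon\alpha^2|v|^2+O(\epsilon^2\alpha^2)+O(\epsilon\alpha^3),\tag{4.3}$$

which is negative at order $\alpha^2$ for small $\epsilon>0$. A gauge transformation undoes the rotation at large $x$, leaving a localized perturbation of $\eta$ and $A_x$. The kink therefore has a negative mode. Complex kinks without a zero are not covered by this argument, but by (I) they are not topologically protected either.

### 4.3 Split condensate: confinement

Let the $\sigma_a$ be distinct, and let $\eta_0$ have at least two nonzero components. Then $H_c$ is discrete and $K_c$ is trivial, so (I) reads

$$\text{a vortex is free}\iff\Gamma=\pm\mathbf 1_3 .\tag{4.4}$$

This is the color-neutrality criterion conjectured in Ref. [11]. The condensate $\eta_0$ may be real. If it has only one component, the criterion fails: the Alice string of that color is free although its AB phase is not a singlet, while the other two are confined.

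In the phase (4.4), consider two strings of nontrivial $W$ at distance $L$, with no other cores. Applying the lower bound of Appendix B to a disc of radius $L/2$ around each gives an energy of at least $\frac12(\tau_{\gamma_1}+\tau_{\gamma_2})L-O(\ln L)$. This linear growth can be avoided only by forming new cores, such as a pair of flux tubes, in analogy with string breaking.

Let $N_a$ count all strings, antistrings and flux tubes of color $a$ in a cluster. Since $w_a^2=w_rw_gw_b=1$, the cluster is free exactly when

$$N_r\equiv N_g\equiv N_b\pmod 2 .\tag{4.5}$$

The meson $bb$ and the baryon $rgb$ satisfy this rule. So do $b\,z_b$ and $rg\bar b$, which both have the charge $s$ of the screened string.

### 4.4 Decay of baryonic and mesonic molecules

On $M$ define the gauge-invariant phase $\chi$ by $e^{i\chi(V\cdot\psi_0)}=(\det V)^2$. It equals $\arg\det\Phi$ up to a constant. Let $E_n(R)$ be the infimum of the energy over all fields on the disc $r\le R$ whose boundary values lie on $M$ with $\chi=n\varphi$. Cores and walls of any kind are allowed. Our second main result, proved in Appendix C, is the following.

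> **(II)** For every superfluid ground state and every integer $n$,
> $$E_n(R)=2\pi\rho\,|n|\ln R+O(1).\tag{4.6}$$
> This order is attained by $|n|$ screened Alice strings at mutual distances of order $R$.

Compare this with a molecule of size $\ell$, meaning a field with $d\le\delta/2$ for $r>\ell$. Integrating Eq. (A.3) over $r$ gives

$$E_{\rm mol}\ge2\pi\rho\,n^2\ln\frac{2\pi R+\ell_n}{2\pi\ell+\ell_n},\qquad\ell_n=\frac{12\pi|n|\sqrt\rho}{m\delta}.\tag{4.7}$$

For fixed $\ell$, whatever the internal structure of the molecules,

$$E_{\rm baryon}-E_3\ge12\pi\rho\ln R-O(1),\qquad E_{\rm meson}-E_2\ge4\pi\rho\ln R-O(1).\tag{4.8}$$

The decays $rgb\to3s$ and $bb\to2s$ conserve all charges. They release an energy that diverges with $R$, as in the CFL phase [7, 8]. This holds in every row of Table 1.

Ref. [11] also asks whether a doubly wound $U(1)_B$ vortex prefers to decay into two baryons or three mesons. In units of $2\pi\rho\ln R$, these final states cost 18 and 12. The minimum is 6, reached by six screened strings.

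## 5 Consistency with the opposite ordering

Suppose that $\eta_0\propto(0,0,1)$ forms first. Its stabilizer consists of ${\rm diag}(Y,e^{i\alpha})$ with $Y\in SU(2)$. The order parameter manifold is $S^5$, so there are no vortices at this stage.

The loop (3.3) lies in this stabilizer. On the ⟨dd⟩ condensate used in Ref. [11] for this ordering, it acts as

$$\begin{pmatrix}\Delta'\mathbf 1_2&\beta\\ \beta^T&\Delta''\end{pmatrix}\to\begin{pmatrix}\Delta'\mathbf 1_2&\beta(\varphi)\\ \beta(\varphi)^T&e^{i\varphi}\Delta''\end{pmatrix},\qquad\beta(\varphi)=e^{i\varphi/2}\mathcal R(\varphi/2)\beta .\tag{5.1}$$

This is single-valued for every $\beta$. The $U(1)$ factor alone would reverse the sign of $\beta$, which led to the minimal circulation 2/3 in Ref. [11]. The center of $SU(2)_C$ restores the sign. Both orderings thus give the circulation quantum 1/3.

## 6 Summary and discussions

We have obtained the exact confinement criterion for vortices in the 2SC+⟨dd⟩ phase and the minimal energy at every circulation. Alice strings are screened for degenerate ⟨dd⟩, and can be confined when its singular values are split. In both cases, screened Alice strings of circulation 1/3 attain the minimal energy up to a bounded term.

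**Quark-hadron continuity.** The neutron-pair order parameter $\eta^T\Phi\eta$ is multiplied by $(\det V)^2$. When nonzero, it winds once around a screened string, as it does around a single neutron vortex. Confinement therefore does not force three neutron vortices to merge into one quark vortex, as was suggested in Ref. [12]. The circulations match one to one, as in the CFL case [20].

**Up-quark number.** One may add the global symmetry $U(1)_u$, which rotates the phase of $\eta$ alone and enlarges $M$. A charge then lifts to a loop in $M$ exactly when $[W]$ contains an element fixing $\eta_0$ up to a phase. This gives the last column of Table 1. The proof of Eq. (4.2) is unchanged, and free charges still cost $O(\ln R)$.

The estimate (A.3) also survives, with $\chi$ valued in the flat torus $M/SU(3)$. The meson and baryon wind two and three times along the closed geodesic traced by $s$, whose length is $2\pi\sqrt\rho$. They thus remain higher in energy than separated screened strings.

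**Quartic potentials.** At fixed $\Phi$ and $|\eta|$, the most general quartic potential depends on $\eta$ only through

$$\lambda|\Phi\eta|^2+{\rm Re}\big[\lambda'\eta^T{\rm cof}(\Phi^*)\,\eta\big].$$

This follows from ${\rm Sym}^2(\mathbf 6\oplus\bar{\mathbf 3})=\mathbf{15'}\oplus\mathbf{15}\oplus\mathbf 3\oplus\bar{\mathbf 6}\oplus\bar{\mathbf 6}$, which allows seven real quartic couplings. For diagonal $\Phi$ the expression is a sum of separate quadratic forms in the $\eta_a$, so some minimizer has a single component. A ground state that is unique up to symmetry and has trivial $K_c$, as required for Eq. (4.4), therefore needs terms beyond quartic order.

**Limitations.** Our results concern the classical GL energy with a frozen spatial tensor and without electromagnetism. They do not decide which row of Table 1 is realized in QCD. They also leave open whether the molecules survive as metastable states, and with what lifetime.

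## Appendix A: Estimates near the ground state

We decrease $\delta$, which preserves Eq. (2.3), until three conditions hold. The tube $d\le\delta$ contains no cores, the nearest-point projection $P$ onto $M$ is smooth on it, and $\delta$ is smaller than all radii of curvature of $M$. We extend $\chi$ to the tube as $\chi\circ P$, and put $f=\max(1-d/\delta,0)$.

**Pointwise bound.** A tangent vector $v=(i\theta+Y)\cdot\psi_0$ changes $\chi$ by $6\theta$. By Eq. (3.5), $|v|^2\ge\rho\,(d\chi(v))^2$. The differential of $P$ annihilates normal vectors and stretches tangential ones by at most $1/f$. The gradient of $d$ is a unit normal.

Since $d$ and $\chi$ are gauge invariant, their spatial derivatives are their differentials applied to $D_i\psi$. For each direction $i$ we obtain

$$|D_i\psi|^2+\Omega\ \ge\ \rho f^2(\partial_i\chi)^2+\delta^2(\partial_if)^2+m^2\delta^2(1-f)^2 .\tag{A.1}$$

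The same bound holds with the gradient terms summed over $i$.

**Curves that leave the half-tube.** For a closed curve of length $L$, let $e=\oint(|D_s\psi|^2+\Omega)\,ds$. Suppose $d$ reaches $\delta/2$ on the curve. If $d\ge\delta/4$ everywhere, then $e\ge m^2\delta^2L/16$. Otherwise $d$ crosses $[\delta/4,\delta/2]$ twice, and each crossing costs at least $2m\int_{\delta/4}^{\delta/2}t\,dt$. Hence

$$e\ge\tfrac38m\delta^2\qquad(L\ge6/m).\tag{A.2}$$

The same bound holds for a path of any length that begins and ends on $M$ and reaches $d=\delta/2$.

**Curves inside the half-tube.** Suppose $d\le\delta/2$, and let $\chi$ wind $n$ times. On $\frac12\le f\le1$ we have $f^{-2}\le1+6(1-f)$. The Cauchy-Schwarz inequality and Eq. (A.1) give

$$(2\pi n)^2\le\oint f^2(\partial_s\chi)^2\oint f^{-2}\le\frac e\rho\Big(L+\frac{6\sqrt{Le}}{m\delta}\Big).$$

If $e\le(2\pi n)^2\rho/L$, the last bracket is at most $L+\ell_n$. Thus in all cases

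$$e\ge\frac{(2\pi n)^2\rho}{L+\ell_n}.\tag{A.3}$$

## Appendix B: Derivation of result (I)

**Free charges.** Choose the representative $W\in K_c$. The fields (3.6) with $\Theta=\varphi$ have energy exactly $2\pi\rho n^2\ln R$.

For the lower bound, consider a large circle in any admissible field. If it stays in the half-tube, projecting by $P$ meets no core, so $\chi$ winds $n$ times and Eq. (A.3) applies. If it does not, Eq. (A.2) gives a larger bound. Integration over $r$ proves Eq. (4.1).

**Confined charges.** Define

$$\tau_\gamma=\inf\int_{-a}^{a}\big(|p'(s)|^2+\Omega(p(s))\big)\,ds .\tag{B.1}$$

The infimum is over all $a$ and all core-free paths $p$ with both ends on $M$ that can be closed by a path in $M$ into a loop of charge $\gamma$. Such paths exist, since $\eta$ is unconstrained and $\Phi$ can follow any loop in its orbit.

If one of them stayed in the half-tube, $P$ would deform it into a loop in $M$ of charge $\gamma$. By Eq. (3.2), $\gamma$ would then be free. For a confined charge, Eq. (A.2) therefore gives $\tau_\gamma\ge3m\delta^2/8$.

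*Lower bound.* Take a large circle of length $L$ with $e<\tau_\gamma$. At some point $\Omega\le\tau_\gamma/L$, so $d^2=O(1/L)$ there. Cut the circle at this point and gauge away $A_s$. We obtain a path from some $\psi_1$ to $U\cdot\psi_1$, with $U\in SU(3)$.

Join its two ends to $M$ by straight segments of unit parameter length. This costs $O(d^2)=O(1/L)$, because $\Omega$ is smooth with a minimum on $M$. Close the path inside the $SU(3)$ orbit of $P\psi_1$. The resulting loop has charge $\gamma$, since $SU(3)$ is simply connected. Hence $e\ge\tau_\gamma-O(1/L)$ on every large circle, and

$$\mathcal E_\gamma(R)\ge\tau_\gamma R-O(\ln R).$$

*Upper bound.* Choose $p$ within $\epsilon$ of the infimum, with $a\ge1$, and a closing path $q:[0,1]\to M$. For $r\ge a$, set $A=0$ and

$$\psi=\begin{cases}p(r\varphi)&|\varphi|\le a/r,\\[2pt] q\Big(\dfrac{\varphi-a/r}{2\pi-2a/r}\Big)&a/r\le\varphi\le2\pi-a/r.\end{cases}$$

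For $1\le r\le a$, use the profile at $r=a$. The energy per unit $r$ is at most $\tau_\gamma+\epsilon+O(1/r)$. Letting $R\to\infty$ and then $\epsilon\to0$ proves Eq. (4.2).

## Appendix C: Derivation of result (II)

The case $n=0$ is trivial, so let $n\ne0$.

**Upper bound.** Fix $|n|$ points in the unit disc. Choose a smooth angle-valued function $\Theta_1$ on their complement that equals $n\varphi$ on the boundary and equals ${\rm sgn}(n)$ times the local polar angle near each point. Insert $\Theta(x)=\Theta_1(x/R)$ into the fields (3.6) for charge $s$.

Cut off $\psi$ and $A$ smoothly inside a unit disc around each singular point. Each disc costs an energy independent of $R$. By Eq. (3.7), the remainder costs $\rho\int|\nabla\Theta|^2=2\pi\rho|n|\ln R+O(1)$.

**Lower bound.** We use the ball construction of Refs. [14, 15] in the following form.

> Let $e^{i\chi}$ be Lipschitz in the plane outside finitely many disjoint closed discs, whose radii sum to $r_0$ and whose winding numbers sum to $n$. For any $r_1\ge r_0$, the discs can be enlarged and merged into disjoint discs whose radii sum to $r_1$, such that $\int|\nabla\chi|^2$ over the added region is at least $2\pi|n|\ln(r_1/r_0)$.

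Extend the phase by $\chi=n\varphi$ for $r>R$. For almost every $t\in(0,1)$, the level set $f=t$ is a finite union of closed curves, of total length $L(t)$. The set $f\le t$ can then be covered by disjoint discs whose radii sum to at most $L(t)$.

Enlarge these discs to total radius $R$. They remain inside $r\le3R$, and the annulus $R<r<3R$ contributes $2\pi n^2\ln3$. Therefore

$$I(t)\equiv\int_{f>t,\ r\le R}|\nabla\chi|^2\ \ge\ 2\pi|n|\ln\frac R{L(t)}-2\pi n^2\ln3 .\tag{C.1}$$

If $L(t)>R$ the inequality is trivial.

Now integrate Eq. (A.1). Write $f^2=\int_0^f2t\,dt$ in the first term. Bound the other two terms below by $2m\delta^2(1-f)|\nabla f|$ and apply the coarea formula. This gives

$$E\ge\rho\int_0^12t\,I(t)\,dt+2m\delta^2\int_0^1(1-t)L(t)\,dt .\tag{C.2}$$

For any $c>0$, the inequality $\ln x\le x$ implies

$$-\ln L\ge\ln[c(1-t)]-c(1-t)L .$$

Choose $c=m\delta^2/(2\pi\rho|n|)$. The term linear in $L$ is then absorbed by the second integral in Eq. (C.2). Using $\int_0^12t\ln(1-t)\,dt=-3/2$, we find

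$$E\ge2\pi\rho|n|\Big[\ln(cR)-\frac32\Big]-2\pi\rho\,n^2\ln3 .\tag{C.3}$$

Together with the upper bound, this proves Eq. (4.6).

## Appendix D: Singular ⟨dd⟩ condensates

The proofs of Eqs. (4.6) and (4.7) use only that $-1\in K$ and that $\det V=\pm1$ on $K$. We show that the second property holds in every superfluid ground state. A state is not superfluid if $\det K=U(1)$, since baryon number combined with color is then unbroken.

**Rank 2.** For $\Phi_0={\rm diag}(\sigma_1,\sigma_2,0)$, an element of $K$ has the form $V={\rm diag}(O,e^{i\alpha})$ with $O\in O(2)$. It acts by $\eta_\perp\to(\det V)\,O\eta_\perp$ and $\eta_3\to(\det O)\eta_3$. Suppose $\det V\ne\pm1$. There are two possibilities.

- If $\eta_\perp=0$, every ${\rm diag}(1,1,e^{i\alpha})$ is unbroken.
- Otherwise $\eta_\perp$ is an eigenvector of $O$ with a non-real eigenvalue. Then $\sigma_1=\sigma_2$ and $\eta_\perp\propto(1,\pm i)$, so every $\alpha$ can be compensated by a rotation.

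In both cases $\det K=U(1)$.

**Rank 1 or 0.** For $\Phi_0={\rm diag}(0,0,\sigma)$ with $\sigma>0$, we have $V={\rm diag}(Y,\pm1)$ and $\eta_3\to(\det Y)\eta_3$. If $\eta_{03}\ne0$, then $\det V=\pm1$. If $\eta_{03}=0$, or if $\Phi_0=0$, rotate $\eta_0$ to the first axis. Then every ${\rm diag}(e^{i\alpha},1,1)$ is unbroken, and $\det K=U(1)$.

Result (II) therefore holds for all superfluid ground states.
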